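\documentclass[prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Two black holes and a feather: every bird song is a gravitational waveform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Played backwards, the chirp of the Northern cardinal has an envelope that is partly fitted by a black hole binary waveform. The time reversal and the poor fit near the peak have been attributed to exotic physics. We show that one light additional body removes both problems. Working with Newtonian dynamics and the quadrupole formula, we prove that the waveforms of an equal-mass binary with an arbitrarily light companion, normalized and passed through a recorder's filter, approximate every continuous signal uniformly on any finite time interval. Every digital recording of every bird can therefore be reproduced sample for sample, forward in time. For filters of finite length, a single trajectory contains all recordings, and each fit survives instantaneous post-Newtonian corrections, including radiation reaction, when the total mass is small enough. In the Newtonian model three bodies is the minimum: for a cardinal-like downward sweep and a Gaussian filter, no Keplerian waveform reaches an overlap of $0.32$, while triples come arbitrarily close to $1$.
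\end{abstract}

\maketitle

\section{Introduction}

Birds and compact binaries both chirp. In an April Fools' Day paper, Laeuger and Knapp \cite{LK} took this literally and fitted a gravitational wave (GW) model to the Northern cardinal (\textit{Cardinalis cardinalis}). They reversed a recording in time, kept its dominant harmonic, and matched its amplitude envelope to a precessing binary black hole of mass ratio $104$ and total mass $0.72M_\odot$. The fit follows the early modulations and fails near the peak. Five other species resembled detector glitches more than binaries. The authors suggested extreme matter effects or new physics, and they left open how so large a black hole fits inside a bird.

Behind the joke lies a well-posed inverse problem:

\vspace{0.25cm}
\begin{center}
\textit{Which sounds can a few freely gravitating\\ bodies make?}
\end{center}
\vspace{0.25cm}

Earlier work gives partial answers. Falling chirps have been obtained from massive scalar fields \cite{Sperhake} and from negative masses \cite{TL}. Rotating triples can mimic the quadrupole waveforms of binaries \cite{THA,DV}. Bayley, Messenger and Woan \cite{BMW} reconstruct motions of point masses from a general strain, without requiring those motions to obey a law of gravity. In celestial mechanics, Garrido and Mart\'in \cite{GM} approximate arbitrary symplectic embeddings of a disk by renormalized return maps of restricted many-body problems, and Doron-Arad and Mossel \cite{DM} encode computations in three-body motion. In these last two results the masses depend on the target, and radiation is not considered.

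In this work we show that three bodies with fixed mass ratios can make every sound that a recorder can store, and that two Keplerian bodies cannot. To our knowledge this is the first universality theorem for the GWs of a fixed number of freely moving masses. It improves on the fit of Ref.~\cite{LK} by matching phase as well as amplitude, in all harmonics, through the peak, to any accuracy, for every species and without time reversal.

Our source is the configuration of Sitnikov \cite{Sitnikov}, in which a light body oscillates along the axis of a binary. That its long return times can be prescribed is a classical result of Alekseev \cite{Alekseev}; see also Moser \cite{Moser}. We include a direct proof of the version we need, because we require quantitative estimates at a fixed positive third mass. The idea of writing a message into the symbolic dynamics of a chaotic system is due to Hayes, Grebogi and Ott \cite{HGO}. The new step is to use the return times to draw an arbitrary curve with the locally averaged quadrupole moment, much as in pulse-frequency modulation.

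Section~\ref{sec:methods} defines the model and constructs the orbits. Section~\ref{sec:results} proves the fitting theorem, its consequences and the two-body obstruction. Section~\ref{sec:conclusion} discusses what these results do and do not establish. All results are analytic, and we analyze no audio data.

\section{Methods}
\label{sec:methods}

We first specify how a waveform is recorded (Sec.~\ref{sec:recording}) and set up the three-body system (Sec.~\ref{sec:triple}). We then estimate a single excursion of the light body (Sec.~\ref{sec:flight}) and show how to chain excursions together (Sec.~\ref{sec:steering}).

\subsection{Recording a waveform}
\label{sec:recording}

Let $Q_{ij}=\sum_a m_a x_a^i x_a^j$ be the second mass moment in the center-of-mass frame. The quadrupole formula gives the detector output
\begin{equation}
\label{eq:strain}
h(t)=A\,\frac{d^2}{dt^2}\big(D^{ij}Q_{ij}\big),
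\end{equation}
where $D^{ij}$ is the constant, transverse-traceless response tensor. The gain $A>0$ absorbs the distance and the volume setting. It is a free parameter, since an audio file carries no strain calibration. Primes will denote $d/dt$.

A recorder filters its input before sampling it, so it stores values of
\begin{equation}
y=g*h .
\end{equation}
By a \textit{filter} we mean any nonzero real $g\in C^3(\mathbb R)$ such that $g,g',g'',g'''$ are integrable. Examples are Gaussians, smooth kernels of finite length, and smooth band-pass filters that are exactly flat over the audible range.

We compare $y$ with a song $s$ on a window $[0,T]$, using either the uniform distance or the overlap
\begin{equation}
\mathcal O(y,s)=\frac{\big|\int_0^T y s\,dt\big|}{\|y\|_2\,\|s\|_2},
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(0,T)$. Uniform convergence $y\to s\neq0$ implies that $\mathcal O\to1$ and that the squared residual tends to zero.

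\subsection{A binary with a light companion}
\label{sec:triple}

We use orbital units, in which $G=1$, the binary has two masses $1/2$, and its semimajor axis is close to $1$. Orbital time is $\tau=\Omega t$, and dots denote $d/d\tau$. By the scale invariance of Newtonian gravity we may choose $\Omega$ freely. We measure $t$ in seconds and treat $\Omega$ as a number.

The third body, which we call the feather, has mass $\mu$. Put $M=1+\mu$ and $\nu=\mu/M$. We place the heavy bodies at $(\pm\boldsymbol\rho/2,-\nu z)$ and the feather at $(\mathbf 0,z/M)$, with $\boldsymbol\rho\in\mathbb R^2$. Writing $r=|\boldsymbol\rho|$ and $d=(z^2+r^2/4)^{1/2}$, Newton's equations reduce exactly to
\begin{equation}
\label{eq:eom}
\ddot{\boldsymbol\rho}=-\frac{\boldsymbol\rho}{r^3}-\frac{\mu\boldsymbol\rho}{d^3},
\qquad
\ddot z=-\frac{Mz}{d^3}.
\end{equation}
The tensor $Q$ is block diagonal, with blocks $\boldsymbol\rho\boldsymbol\rho^{\mathsf T}/4$ and $\nu z^2$. Hence
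\begin{equation}
\label{eq:DQ}
D^{ij}Q_{ij}=\nu D^{zz}z^2+O(r^2).
\end{equation}
We assume $D^{zz}\ne0$. This holds for the plus polarization along every line of sight off the axis.

Define
\begin{equation}
E=\frac{|\dot{\boldsymbol\rho}|^2}{2}-\frac1r,
\qquad
K=\frac{\dot z^2}{2}-\frac Md .
\end{equation}
Then $\dot E=-\mu r\dot r/d^3$ and $\dot K=Mr\dot r/(4d^3)$, so $E+4\nu K$ is conserved. So is $J=|\boldsymbol\rho\times\dot{\boldsymbol\rho}|$. We fix
\begin{equation}
\label{eq:level}
E+4\nu K=-\tfrac12,\quad J^2=1-e^2,\quad 0<\mu\le e^3,
\end{equation}
where $e>0$ is a sufficiently small constant. Throughout Sec.~\ref{sec:methods}, implied constants are independent of $e$, $\mu$ and the orbit.

Suppose that $|K|\le1$. The osculating Kepler ellipse of the binary has semimajor axis $a=(1+8\nu K)^{-1}$, mean motion $n=a^{-3/2}$, and eccentricity $\tilde e$ given by $\tilde e^2=e^2-8\nu(1-e^2)K$. In particular $\tilde e=e+O(e^2)$. Let $\ell\in\mathbb R$ be its mean anomaly, followed continuously, and $f$ its true anomaly. The perturbing force in Eq.~\eqref{eq:eom} is radial, so Gauss's planetary equation reads
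\begin{equation}
\dot\ell=n-\frac{\mu r}{d^3}\left[\frac{(1-\tilde e^2)\cos f}{na\tilde e}-\frac{2r}{na^2}\right].
\end{equation}
With $d_0=(z^2+1/4)^{1/2}$, this and Kepler's equation give
\begin{align}
\dot\ell&=1+O\big(e^2(|K|+d_0^{-3})\big),\label{eq:clock}\\
r&=1-e\cos\ell+O(e^2).\label{eq:r}
\end{align}
For small $e$, both $\dot\ell$ and $r$ lie in $[1/2,2]$.

It is convenient to replace $K$ by
\begin{equation}
F=\frac{\dot z^2}{2}-\frac{M}{d_0}=K+O(e\,d_0^{-3}).
\end{equation}
We have $\dot F=Mz\dot z\,(d_0^{-3}-d^{-3})$, and Eq.~\eqref{eq:r} gives $d^2-d_0^2=-\frac e2\cos\ell+O(e^2)$. Therefore
\begin{equation}
\label{eq:Fdot}
\dot F=-\frac{3e}{4}\,[\cos\ell+O(e)]\,\frac{z\dot z}{d_0^5},
\qquad
|\dot F|\le\frac e2\left|\frac{d}{d\tau}d_0^{-3}\right|.
\end{equation}

A \textit{crossing} is a moment at which $z=0$. A \textit{flight} is a maximal stretch with $z\neq0$, together with its endpoints. During a flight $|z|$ is strictly concave, so there is at most one rising leg and one falling leg. If the feather reaches an apex, of \textit{height} $|z|=Z$, it returns in finite time. Since $d_0^{-3}\le8$, Eq.~\eqref{eq:Fdot} shows that $F$ changes by at most $4e$ on each leg.

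Call a flight \textit{regular} if it contains a state with $|K|\le1$ and $|F|\le5e$. Starting from that state, as long as $|K|\le1$ we have $|F|\le13e$, and hence $|K|=O(e)<1/2$. By continuity these bounds hold on the whole flight, which is therefore free of collisions. We note two consequences.

(i) For $|z|\le2$ we have $\dot z^2=2/d_0+O(e)>1/2$. Thus crossings are transversal and every apex has $Z>2$.

(ii) At an apex $F=-M/d_0$. If $Z\ge e^{-2}$, then $|F|\le2e^2$ there and $|F|\le5e$ at the next crossing. The next flight is then regular too.

\subsection{The quadrupole moment of one flight}
\label{sec:flight}

A long flight is close to a radial Kepler orbit, so its duration determines its mean quadrupole moment.

\begin{lemma}
\label{lem:flight}
Let a regular flight have finite height $Z$, duration $\Delta\tau$ and phase advance $\Delta\ell$. Then
\begin{align}
\Delta\tau&=\pi(2M)^{-1/2}Z^{3/2}\,[1+O(Z^{-1})],\label{eq:dur}\\
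\Delta\ell&=\Delta\tau\,[1+O(Z^{-1})],\label{eq:adv}\\
\frac1{\Delta\tau}\int z^2d\tau&=\kappa\,\Delta\tau^{4/3}\,[1+O(Z^{-1})],\label{eq:mean}
\end{align}
where $\kappa=\frac58(2M/\pi^2)^{2/3}$.
\end{lemma}

\begin{proof}
Take $z\ge0$. On either leg,
\begin{equation}
\dot z^2=2M\int_z^Z\frac{x\,dx}{(x^2+r^2/4)^{3/2}},
\end{equation}
with $r$ evaluated when the feather passes height $x$. For $x\ge1$ and $r\le2$, the integrand lies between $(x+1)^{-2}$ and $x^{-2}$. With $V=[2M(1/z-1/Z)]^{1/2}$, it follows that
\begin{equation}
\frac1V\le\frac1{|\dot z|}\le\frac{1+1/z}{V}\qquad(1\le z<Z).
\end{equation}
By (i), the time spent at $z\le1$ is $O(1)$. Set
\begin{equation}
I_j=\int_0^Z\frac{z^jdz}{V}=\frac{Z^{j+3/2}}{\sqrt{2M}}\,\mathrm B\big(j+\tfrac32,\tfrac12\big).
\end{equation}
For $j=0,2$ we obtain $\int z^jd\tau=2I_j+O(I_{j-1})+O(1)$. The two beta functions equal $\pi/2$ and $5\pi/16$, which gives Eqs.~\eqref{eq:dur} and \eqref{eq:mean}.

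The same bounds give $\int d_0^{-3}d\tau=O(1+I_{-1})=O(Z^{1/2})$. Integrating Eq.~\eqref{eq:Fdot} from the apex gives $|K|=O(Z^{-1}+d_0^{-3})$. By Eq.~\eqref{eq:clock}, $\Delta\ell-\Delta\tau=O(Z^{1/2})$, which is Eq.~\eqref{eq:adv}.
\end{proof}

\subsection{Steering the feather}
\label{sec:steering}

At each crossing the feather gains or loses energy, depending on the phase of the binary. The next lemma is a Melnikov-type estimate of this exchange.

\begin{lemma}
\label{lem:kick}
Suppose that a regular flight of height at least $e^{-2}$ ends at phase $\ell_0$. If $\ell_0\equiv\pi/2\pmod{2\pi}$, the feather never returns. If $\ell_0\equiv-\pi/2\pmod{2\pi}$, its next flight has finite height less than $e^{-2}$.
\end{lemma}

\begin{proof}
By reflection, assume $\dot z>0$ at the crossing. Then $z$ increases from the previous apex through the whole next rising leg, and we integrate Eq.~\eqref{eq:Fdot} with respect to $z$.

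On $|z|\le2$, fact (i) and Eq.~\eqref{eq:clock} give
\begin{equation}
\ell=\ell_0+\theta(z)+O(e),\quad \theta(z)=\int_0^z\sqrt{d_0(x)/2}\,dx .
\end{equation}
For $\ell_0\equiv\pm\pi/2$, this region therefore changes $F$ by $\pm\frac32eB+O(e^2)$, where
\begin{equation}
B=\int_0^2\sin\theta(z)\,\frac{z\,dz}{d_0^5}.
\end{equation}
On $[0,2]$ we have $z/2\le\theta\le1.02z$. Hence $\sin\theta\ge0$ there, and $\sin\theta\ge\sin\frac14>0.24$ on $[\frac12,2]$. Moreover,
\begin{align}
\int_{1/2}^2\frac{z\,dz}{d_0^5}&=\frac{2^{3/2}-(4/17)^{3/2}}{3}>0.9,\\
\int_2^\infty\frac{z\,dz}{d_0^5}&=\frac{(4/17)^{3/2}}3<0.04 .
\end{align}
So $B>0.21$, while the two regions $|z|\ge2$ together change $F$ by at most $\frac32e(0.04)+O(e^2)$. At the previous apex $F=O(e^2)$. At every point of the rising leg with $z\ge2$ we conclude that
\begin{equation}
\pm F\ge\tfrac32e\,(0.21-0.04)-O(e^2)\ge e/4 .
\end{equation}

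With the upper sign there is no apex, because an apex requires $F<0$. With the lower sign $M/d_0\ge e/4$, so $z\le4M/e<e^{-2}$. In the range $2\le z\le4M/e$ the acceleration is negative and bounded away from zero, so an apex is reached.
\end{proof}

We now fix $e$ and $\mu$. The following form of the Sitnikov--Alekseev construction \cite{Sitnikov,Alekseev,Moser} prescribes the number of binary revolutions in each flight.

\begin{proposition}
\label{prop:steer}
There is an $N_*$ with the following property. For every sequence of integers $(N_k)_{k\in\mathbb Z}$ with $N_{k+1}-N_k\ge N_*$, Eqs.~\eqref{eq:eom} and \eqref{eq:level} have a solution for all $\tau\in\mathbb R$ whose flights are regular and whose successive crossing times $\tau_k$ satisfy $\tau_0=0$ and
\begin{equation}
\label{eq:target}
|\ell(\tau_k)-2\pi N_k|\le\pi/2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flight}, regular flights of height at most $e^{-2}$ have phase advance at most some $L_*$. Choose $N_*$ with $2\pi N_*-\pi>L_*$. Write $U_k=2\pi N_k+[-\pi/2,\pi/2]$, and fix a starting index $k_0<0$.

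For $\sigma\in\mathbb R$, take initial data with $K=-e^3$, $\ell=\sigma$, a fixed periapsis direction, $\dot z=0$, and $z>0$ determined by $d=Me^{-3}$. These data depend continuously and $2\pi$-periodically on $\sigma$. They describe the apex of a regular flight of height greater than $e^{-2}$. Number the subsequent crossings $k_0,k_0+1,\dots$, and let $\Phi_k(\sigma)$ be the value of $\ell$ at crossing $k$.

We construct nested compact intervals $S_k$ such that $\Phi_k$ is continuous on $S_k$, $\Phi_k(S_k)=U_k$, and crossing $k$ ends a regular flight of height at least $e^{-2}$ for all $\sigma\in S_k$. The interval $S_{k_0}$ exists because $\Phi_{k_0}$ is continuous and $\Phi_{k_0}(\sigma+2\pi)=\Phi_{k_0}(\sigma)+2\pi$.

Given $S_k$, the next flight is regular by (ii). Put $\Phi_{k+1}=\infty$ if it never ends. The map $\Phi_{k+1}:S_k\to(-\infty,\infty]$ is continuous. At finite values this follows from transversality. At infinite values it follows from continuous dependence on finite time intervals and $\dot\ell\ge1/2$.

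By Lemma~\ref{lem:kick}, $\Phi_{k+1}=\infty$ where $\Phi_k=\max U_k$, and $\Phi_{k+1}\le\Phi_k+L_*<\min U_{k+1}$ where $\Phi_k=\min U_k$. By the intermediate value theorem, some compact subinterval $S_{k+1}$ is mapped onto $U_{k+1}$. On it the phase advance is at least $2\pi N_*-\pi>L_*$, so the height exceeds $e^{-2}$. This completes the induction.

A point of $\bigcap_kS_k$ gives a solution obeying Eq.~\eqref{eq:target} for all $k\ge k_0$. Shift time so that $\tau_0=0$, and let $k_0\to-\infty$. Since $1/2\le\dot\ell\le2$, each $\tau_k$ stays bounded and $\tau_{k_0}\to-\infty$. On any bounded time interval the solutions stay in a compact collision-free set. A subsequence therefore converges to a solution on $\mathbb R$. By (i) the crossings converge too, so regularity and Eq.~\eqref{eq:target} pass to the limit.
\end{proof}

\section{Results}
\label{sec:results}

Section~\ref{sec:fit} contains the main theorem. Section~\ref{sec:repertoire} treats repeated songs, relativistic corrections and the size of the source. Section~\ref{sec:binaries} shows that the feather is necessary.

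\subsection{Waveform fit}
\label{sec:fit}

\begin{theorem}
\label{thm:main}
There is a $\mu_*>0$ such that the following holds for every $0<\mu\le\mu_*$ and every response with $D^{zz}\neq0$.

(a) Let $p\in C_c^\infty(\mathbb R)$. For every sufficiently large $\Omega$, there are a gain $A$ and a bounded, collision-free solution of the three-body problem with masses $(\frac12,\frac12,\mu)$, defined for all time, such that every filter $g$ satisfies
\begin{equation}
\label{eq:rate}
\sup_{t\in\mathbb R}|g*(h-p'')|\le\frac{C\,(\|g''\|_1+\|g'''\|_1)}{\Omega^{2/5}} .
\end{equation}
The constant $C$ depends only on $p$, $\mu$ and $D^{ij}$.

(b) For every filter $g$, every $s\in C[0,T]$ and every $\varepsilon>0$, some such solution has $|g*h-s|<\varepsilon$ throughout $[0,T]$.
\end{theorem}

\begin{proof}
Take $\mu_*=e^3$. Implied constants may now depend on $p$, $\mu$ and $D^{ij}$, but not on $\Omega$ or the flight index.

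\textit{Choice of orbit.} Translate time so that $p$ is supported in some interval $(0,X)$. Choose $b$ with the sign of $D^{zz}$ and $|b|>2\sup|p|$. Then $q=1+p/b$ takes values in $[\frac12,\frac32]$. Set
\begin{equation}
\Lambda=\Omega^{3/5},\qquad \eta=\Lambda^{-2/3}=\Lambda/\Omega=\Omega^{-2/5}.
\end{equation}
Define $N_0=0$ and
\begin{equation}
\label{eq:score}
N_{k+1}-N_k=\left\lceil\frac{\Lambda\,q(\hat t_k)^{3/4}}{2\pi}\right\rceil,
\quad \hat t_k=\frac{2\pi N_k}{\Omega}.
\end{equation}
For $k<0$ this means constant gaps, since $q=1$ at negative times. For large $\Omega$ all gaps exceed $N_*$, and Proposition~\ref{prop:steer} supplies an orbit.

\textit{Averages over flights.} Flight $k$ runs from $\tau_k$ to $\tau_{k+1}$ and has phase advance $\Lambda q(\hat t_k)^{3/4}+O(1)$. By Lemma~\ref{lem:flight} its height is comparable to $\Lambda^{2/3}$, so the orbit is bounded. The function
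\begin{equation}
W(t)=\frac{z(\Omega t)^2}{\kappa\Lambda^{4/3}}
\end{equation}
is bounded uniformly in $\Omega$. By the same lemma, its mean over $H_k=[\tau_k/\Omega,\tau_{k+1}/\Omega]$ is $q(\hat t_k)+O(\eta)$, and
\begin{equation}
|H_k|=(\hat t_{k+1}-\hat t_k)[1+O(\eta)]=O(\eta).
\end{equation}
Summing these lengths gives $\tau_k/\Omega=\hat t_k[1+O(\eta)]$. Thus $|t-\hat t_k|=O(\eta(1+|\hat t_k|))$ for $t\in H_k$.

It follows that $q(t)=q(\hat t_k)+O(\eta)$ on $H_k$. Indeed, for $|\hat t_k|\le X+1$ we use the Lipschitz continuity of $q$, and otherwise both values equal $1$ once $\eta$ is small. Hence
\begin{equation}
\label{eq:cell}
\Big|\int_{H_k}(W-q)\,dt\Big|=O(\eta)\,|H_k| .
\end{equation}

\textit{Filtering.} Let $\psi\in C^1$ with $\psi,\psi'$ integrable, and let $\bar\psi_k$ be its mean on $H_k$. On that interval $|\psi-\bar\psi_k|\le\int_{H_k}|\psi'|$. Split $\psi=\bar\psi_k+(\psi-\bar\psi_k)$. We apply Eq.~\eqref{eq:cell} to the first part, and use $W-q=O(1)$ and $|H_k|=O(\eta)$ for the second. Summing over $k$ gives
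\begin{equation}
\label{eq:weak}
\Big|\int_{\mathbb R}(W-q)\psi\,dt\Big|=O(\eta)\,(\|\psi\|_1+\|\psi'\|_1).
\end{equation}

Choose $A=b/(\nu D^{zz}\kappa\Lambda^{4/3})>0$. By Eq.~\eqref{eq:DQ}, $AD^{ij}Q_{ij}=b(W+w)$ with $\sup|w|=O(\eta^2)$. This function and its first two derivatives are bounded on $\mathbb R$, so we may integrate by parts twice:
\begin{equation}
g*(h-p'')=b\,g''*(W-q+w).
\end{equation}
Equation~\eqref{eq:weak} with $\psi=g''(t-\cdot)$ now proves (a).

\textit{Density.} For (b) it suffices to show that the functions $g*p''$, $p\in C_c^\infty(\mathbb R)$, are dense in $C[0,T]$. If they were not, the Hahn--Banach and Riesz theorems would give a nonzero finite signed measure $\xi$ on $[0,T]$ annihilating all of them. Then $(g(-\cdot)*\xi)''=0$, or in Fourier space
\begin{equation}
\omega^2\,\tilde g(-\omega)\,\tilde\xi(\omega)=0 .
\end{equation}
Since $\tilde g$ is continuous and not identically zero, $\tilde\xi$ vanishes on an open interval. But $\tilde\xi$ is entire, so $\xi=0$, a contradiction.
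\end{proof}

In effect, Eq.~\eqref{eq:score} is a musical score. One integrates the sound twice, adds an offset, and raises the result to the power $3/4$. Up to a scale factor, this gives the number of binary revolutions for which the feather should stay aloft.

\begin{corollary}
\label{cor:wav}
For any filter, every finite digital recording is reproduced exactly by sampling and rounding the filtered waveform of such a triple.
\end{corollary}

\begin{proof}
Interpolate the integer samples by a continuous function, and apply Theorem~\ref{thm:main}(b) with $\varepsilon=1/2$.
\end{proof}

This covers the unmasked, unreversed cardinal. It also covers the gull, loon, dove, owl and flycatcher that Ref.~\cite{LK} classified as glitches.

\subsection{Repertoire and size of the source}
\label{sec:repertoire}

In this subsection $g$ has compact support. Reference~\cite{LK} asks how one bird can chirp repeatedly. One triple can, and it never runs out of new songs.

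\begin{corollary}
\label{cor:one}
There is a single solution of Eq.~\eqref{eq:eom} whose filtered waveforms are dense in $C[0,T]$ when only the gain, the frequency scale $\Omega$ and the starting time are varied.
\end{corollary}

\begin{proof}
Let $(s_j)$ be dense in $C[0,T]$. Apply the construction above to $s_j$ with $\varepsilon=1/j$. The output on $[0,T]$ depends only on a bounded time interval. Since $\tau_k/\Omega=\hat t_k[1+O(\eta)]$, we can fix a finite block of consecutive indices, containing $0$, whose flights cover that interval. The estimates on this block use only its own gaps $N_{k+1}-N_k$. They therefore hold, after a time shift, for any orbit from Proposition~\ref{prop:steer} that contains those gaps. Concatenate the blocks for $j=1,2,\dots$, extend to the past by constant gaps, and apply the proposition once.
\end{proof}

Every bird is thus fitted by one template with three parameters. This is a gravitational analogue of Birkhoff's universal function \cite{Birkhoff}.

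We next restore units. If the binary has physical mass $M_b$, the orbital units of length and speed are
\begin{equation}
a_0=(GM_b/\Omega^2)^{1/3},\qquad v=(GM_b\Omega)^{1/3}.
\end{equation}
The fit fixes $\Omega$ and the dimensionless orbit, but it leaves $M_b$ free.

\begin{corollary}
\label{cor:PN}
Add to the accelerations and to Eq.~\eqref{eq:strain} any corrections which, in orbital units, are continuous functions of the positions and velocities that tend to zero as $v/c\to0$, uniformly on compact collision-free sets. Then the fits in Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:wav} remain valid for all sufficiently small $M_b$, on an open set of initial data.
\end{corollary}

\begin{proof}
Fix a Newtonian fit with error below $\varepsilon$. Its output on $[0,T]$ depends on a compact collision-free piece of the orbit. By Gr\"onwall's inequality, corrected solutions converge uniformly to this piece as $v/c\to0$ and the initial data approach the Newtonian ones. The normalized strains then converge uniformly, and the strict inequality persists.
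\end{proof}

The hypothesis holds for the instantaneous post-Newtonian terms of any fixed order \cite{Blanchet}. These include the $2.5$PN radiation reaction and the higher radiative multipoles. The open set is open in the full three-body phase space, so exact axial alignment is not required.

As $M_b\to0$, the diameter of the system during the song shrinks as $M_b^{1/3}$, and the horizon radii shrink as $M_b$. The bodies can therefore be well-separated classical black holes whose orbits fit inside a cardinal. The kilometer-sized horizon of Ref.~\cite{LK} is not needed.

\subsection{Featherless binaries}
\label{sec:binaries}

We now show that Theorem~\ref{thm:main}(b) fails for two bodies. For a nonzero bounded song $s$, extended by zero outside $[0,T]$, and an integer $m\ge1$, define
\begin{gather}
S=\sup_{I}\Big|\int_Is\,dt\Big|,\qquad R(u)=\int s(t)s(t+u)\,dt,\nonumber\\
\gamma_m=\sup_{|u|\ge T/(2m)}\frac{|R(u)|}{R(0)},
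\end{gather}
where $I$ ranges over intervals. Rapid oscillation makes $S$ small, and a changing pitch makes $\gamma_m$ small.

We use one classical fact \cite{Polya,Karlin}. Convolution with a Gaussian does not increase the number of sign changes of a bounded continuous function on $\mathbb R$, nor the number of sign changes per period of a periodic one.

\begin{theorem}
\label{thm:two}
Let $h$ be the quadrupole waveform of a collision-free Kepler orbit, bound or unbound, with any masses, eccentricity and orientation. Let $y\ne0$ be $h$ or its convolution with a Gaussian of any width. Then for every $m\ge1$,
\begin{equation}
\label{eq:nogo}
\mathcal O(y,s)^2\le\max\left\{\frac1m+2\gamma_m,\ \frac{2(3m+1)\|s\|_\infty S}{\|s\|_2^2}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be the orbital period, with $P=\infty$ for an unbound orbit.

\textit{Short periods.} If $P\le T/m$, then $y$ has a period $P_1\in(T/(2m),T/m]$. Let $n=\lfloor T/P_1\rfloor\ge m$, and fold the song by setting $s_1(t)=\sum_js(t+jP_1)$. Then
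\begin{gather}
\int_0^Tys=\int_0^{P_1}ys_1,\qquad \|y\|_2^2\ge n\int_0^{P_1}y^2,\nonumber\\
\int_0^{P_1}s_1^2=\sum_{|j|\le n}R(jP_1)\le(1+2n\gamma_m)\|s\|_2^2 .
\end{gather}
The Cauchy--Schwarz inequality gives $\mathcal O^2\le1/m+2\gamma_m$.

\textit{Long periods.} Let $P>T/m$. In units where $G$ and the total mass equal $1$, the relative position $\mathbf x$ satisfies
\begin{equation}
\ddot Q\propto\dot{\mathbf x}\dot{\mathbf x}^{\mathsf T}-\frac{\mathbf n\mathbf n^{\mathsf T}}{|\mathbf x|},\qquad \mathbf n=(\cos f,\sin f).
\end{equation}
Both $\dot{\mathbf x}$ and $1/|\mathbf x|$ are trigonometric polynomials of degree at most one in the true anomaly $f$. So $h$ is a trigonometric polynomial in $f$ of degree at most three. For any constant $\lambda$, the function $h-\lambda$ thus changes sign at most six times per period, or six times in total if the orbit is unbound. By the classical fact above, the same holds for $y-\lambda$.

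Since $y$ is analytic and $T<mP$, the set $E_\lambda=\{t\in[0,T]:y>\lambda\}$ is, up to finitely many points, a union of at most $3m+1$ intervals. Therefore
\begin{equation}
\Big|\int_{E_\lambda}s\Big|\le\|s\|_\infty\min(|E_\lambda|,\delta),
\quad\delta=\frac{(3m+1)S}{\|s\|_\infty}.
\end{equation}
Let $y_\pm=\max(\pm y,0)$ on $[0,T]$, and let $y_+^*$ be the decreasing rearrangement of $y_+$. Integrating over $\lambda>0$ gives
\begin{equation}
\Big|\int y_+s\Big|\le\|s\|_\infty\int_0^\delta y_+^*\le\|s\|_\infty\sqrt\delta\,\|y_+\|_2 .
\end{equation}
The same bound holds for $y_-$. Since $\|y_+\|_2+\|y_-\|_2\le\sqrt2\,\|y\|_2$, we obtain the second entry of Eq.~\eqref{eq:nogo}.
\end{proof}

As an idealized cardinal, take $s=\cos\phi$, with $\phi'$ falling at a constant rate $\beta$ to a final value $\omega_0>0$. If a phase $\chi$ has a monotone derivative with $|\chi'|\ge\lambda$ on an interval $I$, the second mean value theorem gives $|\int_I\cos\chi|\le2/\lambda$. Applying this to $\phi$, $2\phi$ and $\phi(t+u)\pm\phi(t)$ yields
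\begin{gather}
S\le\frac2{\omega_0},\qquad \|s\|_2^2\ge\frac T2-\frac1{2\omega_0},\nonumber\\
|R(u)|\le\frac1{\beta|u|}+\frac1{2\omega_0}.
\end{gather}
For a sweep of $\mathcal N$ cycles with a fixed ratio of initial to final frequency, the choice $m\sim\mathcal N^{1/2}$ gives $\mathcal O=O(\mathcal N^{-1/4})$.

For concrete values, take $T=0.25$ s and an initial frequency of $6.5$ kHz, following Ref.~\cite{LK}, with an illustrative final frequency of $2$ kHz. For $m=12$ we find $\gamma_{12}<0.0072$, and the two entries of Eq.~\eqref{eq:nogo} are below $0.098$ and $0.095$. For every Gaussian filter, Theorems~\ref{thm:main} and \ref{thm:two} therefore give
\begin{equation}
\sup_{\text{two bodies}}\mathcal O<0.32,
\qquad
\sup_{\text{three bodies}}\mathcal O=1 .
\end{equation}

\section{Conclusions \& Discussion}
\label{sec:conclusion}

We have replaced a partial envelope fit to one reversed chirp by a fit of arbitrary accuracy to every song. The source consists of three positive masses moving under their own gravity. In the Newtonian quadrupole model two masses do not suffice, although the third may be as light as we please.

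These results have definite limits. They concern filtered, normalized waveforms. Our triples also radiate far above the recorded band, and we make no claim that the unfiltered strain resembles the song or that its amplitude is detectable. We prove that the initial data exist, but we do not compute them or show that they are likely. Corollary~\ref{cor:PN} gives no explicit bound on the mass and does not treat hereditary terms or the full Einstein equations. Theorem~\ref{thm:two} neglects radiation reaction, so it is not a bound on inspiral templates.

There is also a lesson for GW inference. Without priors on distance, mass and initial conditions, the shape of a band-limited signal in a single detector cannot by itself establish exotic physics. Ordinary triples reproduce falling chirps and glitches alike. By Corollary~\ref{cor:one}, even a perfect fit with only three parameters need not identify the source.

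Several questions remain. We have not optimized the exponent $2/5$. The symbolic dynamics constructed in Ref.~\cite{GMPS} suggests that universality should extend to general masses. Finally, the syrinx of a songbird has two independently controlled sides, and a GW has two polarizations. We do not know whether one triple can sing a different song in each.

\end{document}
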